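\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{The limit of the flow by minimal curvature with an obstacle. Arbitrary initial sets and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the long time behaviour of a hypersurface of $\RR^N$ that moves by its smallest principal curvature and is stopped by an obstacle lying inside it. For every bounded open initial set containing the obstacle, the enclosed region converges to a union of pairwise disjoint convex hulls of parts of the obstacle. If the initial set is connected, the limit is the convex hull of the whole obstacle. When the obstacle is compactly contained in the initial set, the convergence is exponential, with optimal exponent $\pi^2/(4\rho^2)$, where $\rho$ is the largest circumradius of a face of the limit. We also give a necessary and sufficient condition for the convex hull to be reached from outside in finite time. The starting point is that the game associated with the flow preserves connectedness in every dimension.
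\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the main goal}

Gonz\'alvez, Miranda, Rossi and Ruiz-Cases \cite{GMRR} proposed to find the convex hull of a set $K\subset\RR^N$ by surrounding it with a hypersurface that moves by minimal curvature, with $K$ as an obstacle. Extending a planar theorem of Misu \cite{Misu}, they proved that this works when the components of $K$ can be joined by straight segments inside the initial set. Our goal is to remove this hypothesis and to find the exact speed of convergence.

\subsubsection{The flow and its level set equation}

Let $N\geq2$. For a vector $p$ and a symmetric matrix $X$ we put
\[
F(p,X)=\max\big\{\langle Xv,v\rangle : |v|=1,\ v\cdot p=0\big\}.
\]
The flow by minimal curvature with an obstacle is described by the problem
\begin{equation}\label{P}\tag{$P$}
\begin{cases}
\min\big\{u_t-F(\nabla u,D^2u),\ u-\psi\big\}=0 & \text{in }\RR^N\times(0,\infty),\\
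u(\cdot,0)=u_0 & \text{in }\RR^N.
\end{cases}
\end{equation}
As in \cite{GMRR}, $\psi$ is bounded and uniformly continuous, and $u_0\geq\psi$ is continuous and has a negative limit at infinity. Then \eqref{P} has a unique bounded viscosity solution $u$. We write
\[
K=\{\psi>0\},\qquad \Omega_t=\{u(\cdot,t)>0\},\qquad d=\diam\Omega_0 .
\]
Thus $K\subset\Omega_0$ are bounded open sets, and $K\subset\Omega_t$ for all $t$. We always assume $K\neq\emptyset$. We denote the convex hull by $\co$, and the open ball of radius $r$ centered at the origin by $B_r$.

The main result of \cite{GMRR}, Theorem 1.6 there, states that $\Omega_t$ converges to $\co(K)$ when $\overline K\subset\Omega_0$ and the following condition holds:
\begin{equation}\label{G}\tag{G}
\parbox{0.82\textwidth}{the graph whose vertices are the components of $K$, two of them being adjacent when a segment contained in $\Omega_0$ joins them, is connected.}
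\end{equation}
This condition already fails for two small balls placed at the ends of a thin bent tube.

\subsubsection{The game}

Problem \eqref{P} is approximated in \cite{GMRR} by a game with step $\eps>0$ and enlarged obstacle $K_\eps=K+B_{N\eps}$. In each round Paul either stops, and collects a payoff that is positive exactly on $K_\eps$, or picks a unit vector $v$. In the second case Carol moves the position by $\eps v$ or by $-\eps v$. A round takes time $\eps^2/2$, and after the last one Paul collects $u_0$. Let $\Omega^\eps_k$ be the set where the game with $k$ rounds has positive value, and let
\[
M(X)=\{x : x+\eps v\in X\text{ and }x-\eps v\in X\text{ for some unit vector }v\}.
\]
The rules amount to
\begin{equation}\label{DPP}
\Omega^\eps_0=\Omega_0,\qquad \Omega^\eps_{k+1}=K_\eps\cup M(\Omega^\eps_k).
\end{equation}

\subsection{Statements of the main results}

We say that two points of $K$ are \emph{linked} if they belong to the same component of $\Omega_t$ for some $t\geq0$. In Section \ref{sect.limit} we identify the limit with no further assumption on $K$ or $\Omega_0$.

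\begin{theorem}[The limit for an arbitrary initial set]\label{thm.limit}
Being linked is an equivalence relation on $K$. Its classes $K_i$, which we call \emph{clusters}, are open, and their convex hulls are pairwise disjoint. Let
\[
E=\bigcup_i\co(K_i).
\]
Every compact subset of $E$ is contained in $\Omega_t$ for all large $t$, and $\dist(x,E)\leq d^3/(2t)$ for all $t>0$ and $x\in\Omega_t$. In particular, $\overline{\Omega_t}\to\overline E$ in the Hausdorff distance, and
\[
E\subset\liminf_{t\to\infty}\Omega_t\subset\limsup_{t\to\infty}\Omega_t\subset\overline E .
\]
\end{theorem}

Since $\co(K)$ is connected and the sets $\co(K_i)$ are open and disjoint, we obtain the exact condition that replaces \eqref{G}.

\begin{corollary}\label{cor.connected}
We have $E=\co(K)$ if and only if any two points of $K$ are linked. This holds whenever $K$ is contained in one component of $\Omega_0$, and in particular whenever $\Omega_0$ is connected.
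\end{corollary}

Condition \eqref{G} implies that $K$ lies in one component of $\Omega_0$. For $N=2$, the expectation that this weaker property is enough is stated in the introduction of \cite{Misu}.

The same hypothesis suffices for the game with a fixed step. The first inclusion below is obtained in \cite[Theorem 1.5]{GMRR} only when $\co(K)\subset\Omega_0$, or when $N=2$ and \eqref{G} holds.

\begin{theorem}[The game with a fixed step]\label{thm.game}
Let $\overline K$ be contained in one component of $\Omega_0$. There is $\eps_0>0$ such that, for $0<\eps\leq\eps_0$,
\[
\co(K)\subset\liminf_{k\to\infty}\Omega^\eps_k\subset\limsup_{k\to\infty}\Omega^\eps_k\subset\overline{\co(K_\eps)} .
\]
\end{theorem}

In Section \ref{sect.speed} we study the speed of convergence under the standing assumption of \cite{GMRR}, namely $\overline K\subset\Omega_0$. Then only finitely many components of $\Omega_0$ meet $K$, so there are finitely many clusters. We measure the error on both sides of the boundary by
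\[
\delta(t)=\max\Big\{\sup_{x\in\Omega_t}\dist(x,E),\ \sup_{x\notin\Omega_t}\dist(x,\RR^N\setminus E)\Big\}.
\]
A \emph{face} of a compact convex set is its intersection with a supporting hyperplane. The \emph{circumradius} of a compact set is the radius of the smallest closed ball containing it. Let $\rho$ be the largest circumradius of a face of one of the sets $\overline{\co(K_i)}$. The maximum is attained, since a Hausdorff limit of faces lies in a face.

\begin{theorem}[The exact exponent]\label{thm.rate}
Let $\overline K\subset\Omega_0$.
\begin{enumerate}
\item[(i)] For every $0<\lambda<\pi^2/(4\rho^2)$ (every $\lambda>0$ if $\rho=0$) there is a constant $c$ such that $\delta(t)\leq ce^{-\lambda t}$ for all $t\geq0$.
\item[(ii)] If $\rho>0$ and $d_0=\dist(\co(K),\RR^N\setminus\Omega_0)>0$, then $\delta(t)\geq d_0e^{-\pi^2t/(4\rho^2)}$ for all $t\geq 0$. Hence
\[
\lim_{t\to\infty}\frac{\log\delta(t)}{t}=-\frac{\pi^2}{4\rho^2}.
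\]
\end{enumerate}
\end{theorem}

For two equal balls with centers at distance $L$ the exponent is $\pi^2/L^2$. For three equal balls in $\RR^3$ centered at the vertices of an equilateral triangle of side $L$ it is $3\pi^2/(4L^2)$. So the exponent is not determined by the longest segment in the boundary. The endpoint $\lambda=\pi^2/(4\rho^2)$ is false in general in (i); see Remark \ref{rem.endpoint}.

When $\rho=0$ the limit may be reached in finite time, and a Wiener type integral decides whether it is. Let $C$ be a compact convex set with nonempty interior, let $x_0\in\partial C$, and let $\nu$ be an outer unit normal at $x_0$. We define
\begin{gather*}
r_{x_0,\nu}(\sigma)=\max\big\{|y-x_0| : y\in C,\ (x_0-y)\cdot\nu\leq\sigma|y-x_0|\big\},\\
\mathcal I(C)=\sup_{x_0,\nu}\int_0^1r_{x_0,\nu}(\sigma)^2\,\frac{d\sigma}{\sigma}.
\end{gather*}
Thus $r_{x_0,\nu}(\sigma)$ is the length of the longest chord from $x_0$ that makes an angle at most $\arcsin\sigma$ with the supporting hyperplane.

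\begin{theorem}[Arrival in finite time]\label{thm.finite}
Let $\overline K\subset\Omega_0$.
\begin{enumerate}
\item[(i)] If $\mathcal I(\overline{\co(K_i)})<\infty$ for every cluster, then $\Omega_t=E$ for all large $t$.
\item[(ii)] If $\overline{\co(K)}\subset\Omega_0$ and $\Omega_T=\co(K)$ for some $T$, then $\mathcal I(\overline{\co(K)})<\infty$.
\end{enumerate}
\end{theorem}

If at every $(x_0,\nu)$ the set $C$ is enclosed by a tangent ball of a fixed radius $R$, then $r_{x_0,\nu}(\sigma)\leq2R\sigma$ and $\mathcal I(C)<\infty$. On the other hand, a planar set bounded near the origin by $x_2=-\exp(-x_1^{-2})$ has $r(\sigma)\geq(2\log(1/\sigma))^{-1/2}$ there for small $\sigma$, and $\mathcal I(C)=\infty$. So some smooth strictly convex obstacles are never reached.

\subsection{Comments on the ideas involved in the proofs and on the hypotheses}

In \cite{GMRR,Misu} Paul steers the position towards a fixed polygonal line, which has to stay in the winning set forever. Condition \eqref{G} provides such a line. We let the line move instead. Given a path joining two points of $K$, a rod of length $2\eps$ can be slid from one end to the other with both tips on the path. Its midpoint draws a new connection, which is winning for one more round. Iterating and letting $\eps\to0$, we get a weak curve shortening flow with fixed endpoints. This flow straightens the path, and its small rotations cover the segment between the endpoints.

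The exponent comes from a cosine barrier placed over each face. To show that it is optimal we use a star of arcs that join a point above the circumcenter of the face to the points where the face touches its circumscribed sphere.

When $K$ meets several components of $\Omega_0$, the clusters are defined through the flow, and we do not give a formula for them in terms of the data. They can be coarser than the initial partition: by Theorem \ref{thm.limit}, two groups with overlapping convex hulls always merge. Finally, the closure in the last inclusion of Theorem \ref{thm.limit} cannot be dropped, even under \eqref{G} (Remark \ref{rem.boundary}). The equality in \cite[Theorem 1.6]{GMRR} should therefore be read up to the boundary.

\subsection{Precedents}

The closest works are \cite{GMRR} and \cite{Misu}. Neither gives a rate of convergence. Misu also proves arrival in finite time under a uniform convexity condition on the obstacle, and observes that it can fail in general. The game goes back to Kohn and Serfaty \cite{KS}. Our estimates with shrinking balls are a form of the concentric strategy used in these three papers. For the mean curvature flow with obstacles see also \cite{ACN,Mercier,Spadaro}.

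Up to a change of sign, $F$ is the operator of Ambrosio and Soner \cite{AS} for curves moving by curvature in $\RR^N$. Larsson and Ruf \cite{LR} studied the flow by minimal curvature and its relation with martingales. The curve shortening flow with fixed endpoints on surfaces is treated in \cite{ALT}. The sliding rod is the ladder moving argument of Goodman, Pach and Yap \cite{GPY}, and our passage to the limit $\eps\to0$ is the consistency argument of Barles and Souganidis \cite{BS}. The radial cosine is the known principal eigenfunction, in a ball, of the largest eigenvalue of the Hessian; see \cite{BGI,PRS}. Exponential convergence for related equations appears in \cite{BER,CG}. The star of arcs is suggested by Walsh's Brownian motion \cite{Walsh}.

\section{Moving sets that stay inside the positivity set}\label{sect.PDE}

The function $F$ is upper semicontinuous, and $F(0,X)$ is the largest eigenvalue of $X$. A bounded upper semicontinuous function $w$ is a subsolution to \eqref{P} if $w(\cdot,0)\leq u_0$ and
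\begin{equation}\label{sub}
\phi_t\leq F(\nabla\phi,D^2\phi)
\end{equation}
at every point with $t>0$ and $w>\psi$ where a smooth function $\phi$ touches $w$ from above. It is standard that \eqref{sub} still holds at $(x,t)$ if the touching takes place only in $B_\eta(x)\times(t-\eta,t]$. To see this one adds small multiples of $1/(t-s)$ to $\phi(y,s)$ and uses the semicontinuity of $F$.

From \cite[Theorems 1.1 and 1.2]{GMRR} we use the following two facts, and nothing else. Problem \eqref{P} has a bounded continuous viscosity solution $u$. Every bounded subsolution lies below every bounded supersolution.

A smooth nonincreasing function of $|x|$ that lies above $u_0$ is a stationary supersolution. Choosing one that vanishes outside a ball, we see that all the sets $\Omega_t$ lie in a fixed ball.

\begin{definition}
A compact set $S\subset\RR^N\times[0,\infty)$ is \emph{admissible at} $(x,t)\in S$ if \eqref{sub} holds at $(x,t)$ for every smooth $\phi$ whose restriction to $S$ has a local minimum there.
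\end{definition}

This notion is invariant under isometries of $\RR^N$ and translations in time.

\begin{lemma}\label{lem.inclusion}
Let $S_0\subset S$ be nonempty compact sets. If $u>0$ on $S_0$ and $S$ is admissible at every point of $S\setminus S_0$, then $u>0$ on $S$.
\end{lemma}

\begin{proof}
The test function $\phi=t$ shows that $S\cap\{t=0\}\subset S_0$. Let $c=\min_{S_0}u>0$. Define $w=\max\{u,c\}$ on $S$ and $w=u$ elsewhere. This function is bounded and upper semicontinuous, and $w(\cdot,0)=u_0$.

Suppose that $\phi$ touches $w$ from above at a point with $t>0$ and $w>\psi$. If $w=u$ at that point, then $\phi$ touches $u$ from above and \eqref{sub} holds. Otherwise the point lies in $S\setminus S_0$ and $w=c$ there. Since $w\geq c$ on $S$, the restriction $\phi|_S$ has a local minimum, and \eqref{sub} holds again. Hence $w$ is a subsolution, and $w\leq u$.
\end{proof}

The next lemma gives admissibility for a region bounded by an arc that retreats at least as fast as its curvature prescribes.

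\begin{lemma}\label{lem.arc}
Let $(x,t)\in S$. Let $\gamma(\theta,s)$ be smooth, with $\gamma(0,t)=x$, $\gamma_\theta(0,t)\neq0$, and $(\gamma(\theta,s),s)\in S$ for $\theta$ near $0$ and $s\leq t$ near $t$. Let $n$ be a vector such that $(x+\zeta n,t)\in S$ for small $\zeta\geq0$. If
\[
\gamma_t-\frac{\gamma_{\theta\theta}}{|\gamma_\theta|^2}\in\RR\,\gamma_\theta+[0,\infty)\,n\qquad\text{at }(0,t),
\]
then $S$ is admissible at $(x,t)$.
\end{lemma}

\begin{proof}
If $\phi|_S$ has a local minimum at $(x,t)$, then at that point
\[
\nabla\phi\cdot\gamma_\theta=0,\quad \nabla\phi\cdot n\geq0,\quad
\langle D^2\phi\,\gamma_\theta,\gamma_\theta\rangle+\nabla\phi\cdot\gamma_{\theta\theta}\geq0,\quad
\phi_t+\nabla\phi\cdot\gamma_t\leq0 .
\]
Therefore $\phi_t\leq-\nabla\phi\cdot\gamma_t\leq-\nabla\phi\cdot\gamma_{\theta\theta}/|\gamma_\theta|^2\leq\langle D^2\phi\,v,v\rangle$, where $v=\gamma_\theta/|\gamma_\theta|$.
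\end{proof}

We record two special cases. First, a stationary segment is admissible at its interior points after the initial time. By Lemma \ref{lem.inclusion},
\begin{equation}\label{stationary}
[a,b]\subset\Omega_0\ \text{ and }\ a,b\in\Omega_s\text{ for }0\leq s\leq t\quad\Longrightarrow\quad[a,b]\subset\Omega_s\text{ for }0\leq s\leq t.
\end{equation}
Second, let $p\neq0$ and suppose that $S$ contains the points $(x_0+\theta y+\zeta p,t)$ with $0\leq\zeta\leq h(\theta,t)$, where $h$ is smooth and $\theta$, $t$ range over intervals. Suppose that $y+h_\theta p\neq0$ and
\begin{equation}\label{graph}
h_t\leq\frac{h_{\theta\theta}}{|y+h_\theta p|^2}.
\end{equation}
Then $S$ is admissible at those of these points for which $\zeta>0$, $\theta$ is interior and $t$ is not the initial time. Indeed, for $\zeta<h$ we use a stationary segment in the direction of $p$, and for $\zeta=h$ we use the arc $x_0+\theta y+hp$ with $n=-p$.

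\section{The game and the flow preserve connectedness}\label{sect.game}

\subsection{One round of the game}

Fix $\eps>0$ and two points $a,b$. For a compact set $X$ containing them, we put
\begin{gather*}
H_a(X)=\{a+\zeta(y-a) : y\in X,\ |y-a|\leq2\eps,\ 0\leq\zeta\leq1/2\},\\
\mathcal R(X)=M(X)\cup H_a(X)\cup H_b(X),
\end{gather*}
with $H_b$ defined in the same way. The set $H_a(X)$ is connected, contains $a$, and lies in $\overline{B_\eps(a)}$. The set $\mathcal R(X)$ is compact and lies in $\co(X)$. We identify paths with their images.

\begin{lemma}\label{lem.ladder}
If $a$ and $b$ lie in the same component of $X$, then they lie in the same component of $\mathcal R(X)$.
\end{lemma}

\begin{proof}
Suppose not. Since $\mathcal R(X)$ is compact, it is covered by two disjoint open sets $U_0\ni a$ and $U_1\ni b$. The compact sets $\mathcal R(X+\overline{B_\eta})$ decrease to $\mathcal R(X)$ as $\eta\to0$, so one of them lies in $U_0\cup U_1$. For this $\eta$ choose a path $\gamma:[0,1]\to X+B_\eta$ from $a$ to $b$. Then
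\[
M(\gamma)\subset U_0\cup U_1,\qquad H_a(\gamma)\subset U_0,\qquad H_b(\gamma)\subset U_1.
\]
We must have $|a-b|>2\eps$, since otherwise $(a+b)/2\in H_a(\gamma)\cap H_b(\gamma)$.

For $(\alpha,\beta)\in[0,1]^2$ let
\[
y=\gamma((1-\beta)\alpha),\qquad y'=\gamma((1-\beta)\alpha+\beta),\qquad g(\alpha,\beta)=|y-y'|-2\eps .
\]
Then $g<0$ on $\{\beta=0\}$ and $g>0$ on $\{\beta=1\}$. At a zero of $g$ the midpoint $(y+y')/2$ belongs to $M(\gamma)$. So the zero set splits into two disjoint compact sets $Z_0$ and $Z_1$, according to whether the midpoint is in $U_0$ or in $U_1$. If $\alpha=0$, then $y=a$, and the zeros on this side belong to $Z_0$. If $\alpha=1$, then $y'=b$, and the zeros belong to $Z_1$.

Hence $Y_0=Z_0\cup\{\alpha=0\}$ and $Y_1=Z_1\cup\{\alpha=1\}$ are disjoint compact sets. The function $f=\dist(\cdot,Y_0)-\dist(\cdot,Y_1)$ is negative on $Y_0$ and positive on $Y_1$. The Poincar\'e--Miranda theorem \cite{Kulpa} says that two continuous functions on the square, each having opposite signs on its own pair of opposite sides, have a common zero. But $f$ does not vanish on $Z_0\cup Z_1$, a contradiction.
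\end{proof}

Now let $\gamma$ be a path from $a$ to $b$, and define $X_0=\gamma$ and $X_{k+1}=\mathcal R(X_k)$. By the lemma, one component $\Gamma_k$ of $X_k$ contains both $a$ and $b$. For $z\in\RR^N$ we write
\[
e_z(x)=|x-z|^2-\max\{|a-z|^2,|b-z|^2\}.
\]

\begin{lemma}\label{lem.chains}
For every $z$ and $k$ we have $\max_{X_k}e_z\leq\max\{\max_\gamma e_z-k\eps^2,\,2\eps^2\}$. Moreover, $\Gamma_k\to[a,b]$ in the Hausdorff distance as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $m_k=\max_{X_k}e_z\geq0$. For a unit vector $v$,
\begin{equation}\label{parallelogram}
|x-z|^2=\tfrac12\big(|x+\eps v-z|^2+|x-\eps v-z|^2\big)-\eps^2,
\end{equation}
so $e_z\leq m_k-\eps^2$ on $M(X_k)$. Since $e_z$ is convex and is nonpositive at $a$ and $b$, we have $e_z\leq m_k/2$ on $H_a(X_k)\cup H_b(X_k)$. Thus $m_{k+1}\leq\max\{m_k-\eps^2,m_k/2\}$. This gives the estimate, and also $m_k\to0$.

Consequently, any Hausdorff limit of a subsequence of $\Gamma_k$ lies in every closed ball containing $a$ and $b$, and hence in $[a,b]$. It is connected and contains $a$ and $b$, so it equals $[a,b]$.
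\end{proof}

\subsection{The limit as the step goes to zero}

\begin{proposition}\label{prop.curve}
Let $\gamma$ be a path from $a$ to $b$ and let $\tau>0$. There is a compact connected set $\Gamma$, containing $a$ and $b$, with the following properties.
\begin{enumerate}
\item[(i)] For every $z$, $\max_\Gamma e_z\leq\max\{\max_\gamma e_z-2\tau,\,0\}$.
\item[(ii)] Let $Q$ be an isometry and $t_0\geq0$. If $Q\gamma\subset\Omega_{t_0}$ and $Qa,Qb\in\Omega_t$ for $t_0\leq t\leq t_0+\tau$, then $Q\Gamma\subset\Omega_{t_0+\tau}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k_\eps=\lfloor2\tau/\eps^2\rfloor$ and $S^\eps=\bigcup_{k\leq k_\eps}X_k\times\{k\eps^2/2\}$. All these sets lie in $\co(\gamma)\times[0,\tau]$. Along a sequence $\eps\to0$ we have $S^\eps\to S$ and $\Gamma_{k_\eps}\to\Gamma$ in the Hausdorff distance. The set $\Gamma$ is connected and contains $a$ and $b$, and $\Gamma\times\{\tau\}\subset S$. Property (i) follows from Lemma \ref{lem.chains}.

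The set $S$ contains $S_0=(\gamma\times\{0\})\cup(\{a,b\}\times[0,\tau])$. By Lemma \ref{lem.inclusion}, applied after an isometry and a translation in time, (ii) follows if $S$ is admissible at every $(x,t)\in S\setminus S_0$.

Let $\phi|_S$ have a local minimum at such a point. Adding $|y-x|^4+(s-t)^2$ to $\phi(y,s)$, we may assume that it is strict. Let $(x_\eps,t_\eps)$ minimize $\phi$ on the intersection of $S^\eps$ with a small fixed closed ball centered at $(x,t)$. Then $(x_\eps,t_\eps)\to(x,t)$. Since $(x,t)\notin S_0$, for small $\eps$ we have $t_\eps>0$ and $\dist(x_\eps,\{a,b\})>\eps$. So there is a unit vector $v_\eps$ such that both points $(x_\eps\pm\eps v_\eps,t_\eps-\eps^2/2)$ belong to $S^\eps$. By minimality and Taylor's formula at $(x_\eps,t_\eps)$,
\[
0\leq\pm\eps\nabla\phi\cdot v_\eps+\frac{\eps^2}{2}\big(\langle D^2\phi\,v_\eps,v_\eps\rangle-\phi_t\big)+O(\eps^3).
\]
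Thus any limit $v$ of a subsequence of $v_\eps$ satisfies $\nabla\phi\cdot v=0$ and $\phi_t\leq\langle D^2\phi\,v,v\rangle$ at $(x,t)$.
\end{proof}

\begin{corollary}\label{cor.nosplit}
Let $a,b\in\Omega_t$ for all $t_0\leq t\leq t_1$. If $a$ and $b$ lie in the same component of $\Omega_{t_0}$, then they lie in the same component of $\Omega_{t_1}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop.curve} to a path in $\Omega_{t_0}$, with $Q$ the identity.
\end{proof}

By a \emph{rotation about $a$} we mean a rotation in a two-dimensional plane through $a$ that fixes the orthogonal directions. If its angle is at most $\alpha$, it moves a point $x$ by at most $\alpha|x-a|$.

\begin{lemma}\label{lem.segment}
Let $\gamma$ be a path from $a$ to $b$ with diameter at most $\Lambda$, and let $\alpha>0$. Assume that for every rotation $Q$ about $a$ of angle at most $\alpha$ we have $Q\gamma\subset\Omega_{t_0}$ and $a,Qb\in\Omega_t$ for all $t\geq t_0$. Then
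\[
[a,b]\subset\Omega_t\qquad\text{for all }t\geq t_0+\tfrac12\Lambda^2(1+1/\alpha).
\]
\end{lemma}

\begin{proof}
We may assume $a=0$ and $b\neq0$. Let $\Gamma$ be given by Proposition \ref{prop.curve} with $\tau=t-t_0$. Put $R=\Lambda/(2\alpha)$. For a unit vector $n\perp b$ take $z=b/2-Rn$, so that
\[
e_z(x)=x\cdot(x-b)+2R\,x\cdot n .
\]
On $\gamma$ this is at most $\Lambda^2+2R\Lambda\leq2\tau$. Hence $e_z\leq0$ on $\Gamma$ for every such $n$. Denoting by $x^\perp$ the component of $x$ orthogonal to $b$, we get $|x|^2+2R|x^\perp|\leq x\cdot b$ on $\Gamma$. So every nonzero point of $\Gamma$ makes with $b$ an angle at most $|b|/(2R)\leq\alpha$.

Let $x\in[a,b]$. Since $\Gamma$ is connected, it contains a point $x'$ with $|x'|=|x|$. A rotation $Q$ of angle at most $\alpha$ takes $x'$ to $x$. Therefore $x\in Q\Gamma\subset\Omega_t$.
\end{proof}

\section{The limit for large times of the flow and of the game}\label{sect.limit}

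If two points of $K$ lie in the same component of $\Omega_t$, then by Corollary \ref{cor.nosplit} they do so at all later times. Hence being linked is an equivalence relation. Each cluster is a union of components of $K$, so it is open.

\subsection{The estimate from outside}

Fix a cluster $J$. Let $V_t$ be the union of the components of $\Omega_t$ that do not meet $K\setminus J$. A component of $\Omega_t$ meets at most one cluster, so the sets $V_t$ of the different clusters cover $\Omega_t$. The next lemma shows that $V_t$ only feels the obstacle $J$.

\begin{lemma}\label{lem.barrier}
Let $G\subset\RR^N$ be open and $0\leq t_0<t_1$. Let $f$ be smooth and satisfy $f_t\geq F(\nabla f,D^2f)$ in $G\times(t_0,t_1]$. Put
\[
Z=\{(x,t) : t_0\leq t\leq t_1,\ x\in V_t\cap\overline G\}.
\]
If $f\geq0$ at the points of $Z$ where $t=t_0$, or $x\in\partial G$, or $x\in J$, then $f\geq0$ on $Z$.
\end{lemma}

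\begin{proof}
\textsc{Step 1.} The set $V=\{(x,t) : x\in V_t\}$ is relatively closed in $\{u>0\}$. Indeed, a path in $\Omega_t$ from $x$ to $K\setminus J$ stays in the positivity set at nearby times, together with a ball around $x$.

Moreover, if $(x,t)\in V$ and $t>0$, then $V$ contains any cylinder $B_\eta(x)\times(t-\eta,t]$ on which $u>0$. Otherwise, for some $(y,s)$ in the cylinder, $y$ is in the same component of $\Omega_s$ as a point $a\in K\setminus J$. By Corollary \ref{cor.nosplit}, the points $a$ and $y$, and hence $a$ and $x$, are in the same component of $\Omega_t$. This contradicts $x\in V_t$.

\textsc{Step 2.} Suppose that $m=\sup_Z(-e^{-t}uf)$ is positive. The set $Z$ is bounded, and $u$ stays away from zero along a maximizing sequence. By Step 1 the supremum is attained at some $(x,t)\in Z$. There $f<0$, so $t>t_0$ and $x\in G\setminus J$. As $V_t$ does not meet $K\setminus J$, we have $x\notin K$, and so $u(x,t)>0\geq\psi(x)$.

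By Step 1 again, $\phi=-me^t/f$ touches $u$ from above at $(x,t)$ in a backward cylinder, and \eqref{sub} holds. However, with $\kappa=me^t/f^2>0$ we have
\[
\phi_t=\phi+\kappa f_t>\kappa F(\nabla f,D^2f)=F(\nabla\phi,D^2\phi),
\]
which is a contradiction.
\end{proof}

Let $q(x)=|x|^2+\ell(x)$ with $\ell$ affine. Applying the lemma with $G=\RR^N$ and $f=c-2t-q(x)$, for the appropriate constant $c$, we obtain
\begin{equation}\label{balls}
\sup_{V_{t_1}}q\leq\max\Big\{\sup_Jq,\ \sup_{V_{t_0}}q-2(t_1-t_0)\Big\}\qquad\text{for }0\leq t_0\leq t_1 .
\end{equation}

\subsection{The limit of the flow}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
\textsc{Step 1.} Fix a cluster $J$ and a point $a_J\in J$. Let $\Pi_J$ be the set of points $x$ for which there is a ball centered at $x$ that lies, for all large $t$, in the component of $\Omega_t$ containing $a_J$. We have $J\subset\Pi_J$, and the sets $\Pi_J$ of different clusters are disjoint. By compactness, every compact subset of $\bigcup_J\Pi_J$ lies in $\Omega_t$ for all large $t$.

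We claim that $\Pi_J$ is convex. Let $a\neq b$ be in $\Pi_J$. There are $t_0$, $\eta>0$ and a path $\gamma$ from $a$ to $b$ such that
\[
\gamma+B_{2\eta}\subset\Omega_{t_0},\qquad \{a,b\}+B_{2\eta}\subset\Omega_t\quad\text{for }t\geq t_0 .
\]
For every $|y|<\eta$, Lemma \ref{lem.segment} applies to $\gamma+y$ with $\Lambda=\diam\gamma$ and $\alpha=\eta/\Lambda$. Hence the connected set $[a,b]+B_\eta$ lies in $\Omega_t$ for all large $t$, and $[a,b]\subset\Pi_J$.

It follows that $\co(J)\subset\Pi_J$. So the convex hulls of the clusters are disjoint, and compact subsets of $E$ lie in $\Omega_t$ for large $t$.

\textsc{Step 2.} Let $t>0$ and $x\in\Omega_t\setminus\overline E$, and choose a cluster $J$ with $x\in V_t$. Let $x_0$ be the point of $\overline{\co(J)}$ closest to $x$, and let $\nu=(x-x_0)/|x-x_0|$. The function
\[
q(y)=|y-x_0|^2+\frac{2t}{d}\,(y-x_0)\cdot\nu
\]
is at most $d^2$ on $J$ and at most $d^2+2t$ on $\Omega_0$. By \eqref{balls}, $q(x)\leq d^2$, and therefore $|x-x_0|\leq d^3/(2t)$. The remaining assertions follow from Steps 1 and 2.
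\end{proof}

\subsection{The limit of the game with a fixed step}

\begin{proof}[Proof of Theorem \ref{thm.game}]
The last inclusion follows from Carol's concentric strategy, as in \cite{GMRR}. If $x\notin\overline{\co(K_\eps)}$, some closed ball $\overline{B_R(z)}$ contains $K_\eps$ and not $x$. By \eqref{DPP} and \eqref{parallelogram}, $\Omega^\eps_k$ lies in this ball for all large $k$.

For the first inclusion, choose a compact path-connected set $Y$ with $\overline K\subset Y\subset\Omega_0$, and $\eps_0$ with $Y+\overline{B_{N\eps_0}}\subset\Omega_0$. Fix $\eps\leq\eps_0$. Let $\Pi$ be the set of points having a fixed neighbourhood that lies in $\Omega^\eps_k$ for all large $k$.

\textsc{Step 1.} Let $\gamma$ be a path from $a$ to $b$ and let $r\geq0$. Suppose that, for some $k_0$ and $\eta>0$,
\begin{equation}\label{tube}
\gamma+B_{r+2\eta}\subset\Omega^\eps_{k_0},\qquad\{a,b\}+B_{r+\eps+2\eta}\subset\Omega^\eps_k\quad\text{for }k>k_0 .
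\end{equation}
Since $X_{k+1}\subset M(X_k)\cup(\{a,b\}+\overline{B_\eps})$, induction and \eqref{DPP} give $X_k+B_{r+2\eta}\subset\Omega^\eps_{k_0+k}$. By Lemma \ref{lem.chains}, $[a,b]+B_{r+\eta}\subset\Omega^\eps_k$ for all large $k$. Hence $[a,b]+\overline{B_r}\subset\Pi$.

\textsc{Step 2.} Let $L_0=K$, and let $L_j$ be the union of the segments with endpoints in $L_{j-1}$. We show that
\[
L_j+\overline{B_{(N-j)\eps}}\subset\Pi\qquad\text{for }1\leq j\leq N,
\]
where $\overline{B_0}=\{0\}$. Take $a,b\in L_{j-1}$ and $r=(N-j)\eps$. If $j=1$, we join $a$ and $b$ inside $Y$. Then \eqref{tube} holds with $k_0=0$ and $\eta$ small, because $K$ is open. If $j\geq2$, we join them inside $L_{j-1}$, which is path-connected. The compact set $\gamma+\overline{B_{r+\eps}}$ lies in $\Pi$ by induction, so \eqref{tube} holds for some $k_0$ and $\eta$. In both cases Step 1 gives the claim.

Finally, $L_N$ contains all convex combinations of $2^N\geq N+1$ points of $K$. By Carath\'eodory's theorem, $\co(K)=L_N\subset\Pi$.
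\end{proof}

\section{The speed of convergence}\label{sect.speed}

In this section $\overline K\subset\Omega_0$. We fix a cluster $J$, with its sets $V_t$, and write $C=\overline{\co(J)}$. The interior of $C$ is $\co(J)$, and its extreme points lie in $\overline J$.

\subsection{Exponential convergence}

We first show that the segments from the obstacle to an interior point are absorbed at a uniform time.

\begin{lemma}\label{lem.cone}
Let $o\in\co(J)$. There is $t_1$ such that $(1-\zeta)y+\zeta o\in\Omega_t$ for all $y\in\overline J$, $0<\zeta\leq1$ and $t\geq t_1$.
\end{lemma}

\begin{proof}
Let $U$ be one of the finitely many components of $\Omega_0$ that meet $J$. Then $K\cap U\subset J$, and the compact set $\overline K\cap U$ lies in a compact path-connected set $Y\subset U$. Choose $o_U\in K\cap U$ and $\eta>0$ such that
\[
B_{2\eta}(o_U)\subset K\cap U,\qquad Y+B_{2\eta}\subset U,\qquad [o_U,o]+\overline{B_{2\eta}}\subset\co(J).
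\]
We apply Lemma \ref{lem.segment} twice, with $\Lambda=d$ and $\alpha=\eta/(2d)$. Let $a\in K\cap U$.

First we use paths in $Y$. We find $t_0$, independent of $a$, such that $[a,b]\subset\Omega_t$ for all $b\in B_\eta(o_U)$ and $t\geq t_0$. By Theorem \ref{thm.limit} we may also assume that $[o_U,o]+\overline{B_{2\eta}}\subset\Omega_t$ for $t\geq t_0$.

Next, for $b\in B_\eta(o)$ we use the path $[a,o_U]\cup[o_U,b]$. A rotation about $a$ of angle at most $\alpha$ takes the first piece to a segment from $a$ to a point of $B_\eta(o_U)$. It takes the second piece into $[o_U,o]+B_{2\eta}$. So there is $t_1$, independent of $a$ and $b$, such that $[a,b]\subset\Omega_t$ for $t\geq t_1$.

We may use the same $\eta$ and $t_1$ for all $U$. Given $y\in\overline J$ and $\zeta$, choose $a\in J$ with $|a-y|<\zeta\eta$. Then $(1-\zeta)y+\zeta o=(1-\zeta)a+\zeta b$ for some $b\in B_\eta(o)$.
\end{proof}

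\begin{proof}[Proof of Theorem \ref{thm.rate} (i)]
It suffices to treat each cluster separately, and only large times. Choose $R>\rho$ such that $\omega=\pi/(2R)$ satisfies $\lambda<\omega^2$.

\textsc{Step 1. The estimate from outside.} Fix $\rho<R_1<R_2<R$. For a unit vector $\nu$ let $h_C(\nu)=\max_{y\in C}y\cdot\nu$. If $\eta>0$ is small, then for every $\nu$ the cap $\{y\in C : y\cdot\nu\geq h_C(\nu)-\eta\}$ lies in a ball $B_{R_1}(z_\nu)$. Indeed, a Hausdorff limit of caps with $\eta\to0$ lies in a face. We take $\eta$ so small that also
\[
R_1+\eta<R_2,\qquad \lambda(1+a^2\omega^2)\leq\omega^2,\qquad\text{where }a=\eta/\cos(\omega R_2).
\]
By Step 2 in the proof of Theorem \ref{thm.limit}, which applies to any point of $V_t\setminus C$, there is $t_0$ with $V_t\subset C+\overline{B_\eta}$ for $t\geq t_0$.

Fix $\nu$. Let $x_N=x\cdot\nu-h_C(\nu)$, and let $x'$ be the projection of $x-z_\nu$ on $\nu^\perp$. A point of $V_t$ with $t\geq t_0$ and $x_N\geq0$ is within distance $\eta$ of the cap, so it lies in $G=\{|x'|<R_2\}$. Consider
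\[
f=h-x_N,\qquad h=ae^{-\lambda(t-t_0)}\cos(\omega|x'|).
\]
Since $\tan s\geq s$ on $[0,\pi/2)$, the Hessian of $h$ with respect to $x'$ is at most $-\omega^2h\,I$ in $G$. A unit vector orthogonal to $\nabla f$ has the form $(w,\nabla h\cdot w)$, with $|w|^2\geq1/(1+a^2\omega^2)$. Hence
\[
F(\nabla f,D^2f)\leq-\frac{\omega^2h}{1+a^2\omega^2}\leq-\lambda h=f_t\qquad\text{in }G .
\]
On $V_{t_0}\cap\overline G$ we have $x_N\leq\eta\leq h$. On $V_t\cap\partial G$ and on $J\cap \overline G$ we have $x_N\leq0<h$. Lemma \ref{lem.barrier} now gives $x_N\leq ae^{-\lambda(t-t_0)}$ on $V_t$. As $\nu$ is arbitrary, $\dist(x,C)\leq ae^{-\lambda(t-t_0)}$ for all $x\in V_t$ and $t\geq t_0$.

\textsc{Step 2. The estimate from inside.} Place the origin in $\co(J)$, and put $A=1/\cos(\omega\rho)$. Let $0<\eta<1/(2A^N)$ be a small number, to be fixed below in terms of $\lambda,\omega,A,d$ and $N$. Take $t_1$ as in Lemma \ref{lem.cone} with $o=0$, and so large that $(1-\eta)C\subset\Omega_t$ for $t\geq t_1$.

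Let $\partial_k$ be the set of points of $\partial C$ that are convex combinations of at most $k+1$ extreme points of $C$. We have $\partial_N=\partial C$. We claim that, for $0\leq k\leq N$,
\begin{equation}\label{induction}
(1-\zeta)y\in\Omega_t\qquad\text{if }y\in\partial_k,\quad t\geq t_1,\quad \eta A^ke^{-\lambda(t-t_1)}\leq\zeta\leq1 .
\end{equation}
For $k=0$ this is Lemma \ref{lem.cone}. Let $k\geq1$. A point of $\partial_k\setminus\partial_{k-1}$ lies on a segment that is contained in a face and has its endpoints in $\partial_{k-1}$. Write this segment as $y(\theta)=y_0+\theta e$, $|\theta|\leq l$, with $|e|=1$ and $l\leq\rho$. Given $t_2>t_1$, let
\begin{gather*}
g(\theta,t)=\eta A^ke^{-\lambda(t-t_1)}\cos(\omega\theta),\\
S=\big\{((1-\zeta)y(\theta),t) : |\theta|\leq l,\ g(\theta,t)\leq\zeta\leq1/2,\ t_1\leq t\leq t_2\big\}.
\end{gather*}
Let $S_0$ be the part of $S$ where $t=t_1$, or $\zeta=1/2$, or $|\theta|=l$. We have $g\geq\eta A^{k-1}e^{-\lambda(t-t_1)}$. So $u>0$ on $S_0$, by the choice of $t_1$ and the induction hypothesis.

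We check admissibility on $S\setminus S_0$. Where $\zeta>g$ we use a stationary radial segment. Where $\zeta=g$ we use Lemma \ref{lem.arc} with $\gamma=(1-g)y(\theta)$ and $n=-y(\theta)$. Here
\[
\gamma_\theta=(1-g)e-g_\theta y,\qquad\gamma_{\theta\theta}=-2g_\theta e+\omega^2g\,y,\qquad\gamma_t=\lambda g\,y .
\]
Therefore, modulo multiples of $\gamma_\theta$,
\[
\gamma_t-\frac{\gamma_{\theta\theta}}{|\gamma_\theta|^2}\equiv\Big[\lambda g-\frac{\omega^2g-2g_\theta^2/(1-g)}{|\gamma_\theta|^2}\Big]y .
\]
Since $|g_\theta|\leq\omega Ag$, $g\leq\eta A^N$ and $|y|\leq d$, we have $|\gamma_\theta|=1+O(\eta)$, and the bracket equals $g(\lambda-\omega^2+O(\eta))$. We fix $\eta$ so that it is negative. Then Lemma \ref{lem.inclusion} gives $u>0$ on $S$. This proves \eqref{induction}, the range $\zeta\geq1/2$ being covered by the choice of $t_1$.

By \eqref{induction} with $k=N$, every point of $C\setminus\Omega_t$ is within distance $d\eta A^Ne^{-\lambda(t-t_1)}$ of $\partial C$. Since $\partial C$ does not meet $E$, the proof is complete.
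\end{proof}

\subsection{The exponent is optimal}\label{sect.optimal}

Assume now that $\overline{\co(K)}\subset\Omega_0$. Then $J=K$ and $d_0=\dist(C,\RR^N\setminus\Omega_0)>0$. Define
\[
A_t=\{x\in C+B_{d_0} : x\in\Omega_s\text{ for all }0\leq s\leq t\}.
\]
These sets decrease with $t$, and $A_0=C+B_{d_0}$. By \eqref{stationary} they are convex. In particular $\co(K)\subset A_t\subset\Omega_t$ for all $t$.

\begin{lemma}\label{lem.star}
Let $H$ be a hyperplane with unit normal $\nu$ such that $C\cap H$ has circumcenter $z$ and circumradius $R>0$. Then $z+d_0e^{-\pi^2t/(4R^2)}\nu\in\overline{\Omega_t}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
The center of the smallest ball containing a compact set is a convex combination of contact points. So there are unit vectors $e_1,\dots,e_m\perp\nu$ with $z+Re_j\in C$ and $0\in\co\{e_1,\dots,e_m\}$. Fix $o\in\co(K)$ and $0<\kappa<1$, and put $z_\kappa=o+\kappa(z-o)$. The segments $[z_\kappa,z_\kappa+\kappa Re_j]$ lie in $\co(K)$. With $\omega=\pi/(2\kappa R)$ and $h(\theta,t)=d_0e^{-\omega^2t}\cos(\omega\theta)$, let
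\[
S=\bigcup_{j=1}^m\big\{(z_\kappa+\theta e_j+\zeta\nu,t) : 0\leq\theta\leq\kappa R,\ 0\leq\zeta\leq h(\theta,t),\ 0\leq t\leq t_1\big\},
\]
where $t_1>0$ is arbitrary. On the part $S_0$ where $\zeta=0$ or $t=0$ we have $u>0$.

Since $h_t=h_{\theta\theta}\leq0$, condition \eqref{graph} holds. So $S$ is admissible at the points of $S\setminus S_0$ with $\theta>0$. At points with $\theta=0$ and $\zeta<h$ we use a stationary vertical segment.

It remains to consider the apex $\theta=0$, $\zeta=h(0,t)$. Let $\phi|_S$ have a local minimum there. Since $h_\theta(0,t)=0$, we get $\nabla\phi\cdot e_j\geq0$ for all $j$. As $0$ is a convex combination of the $e_j$, equality holds for some $j$. For this $j$ the first derivative of $\phi$ along the arc vanishes, so the second one is nonnegative. Thus
\[
\langle D^2\phi\,e_j,e_j\rangle+h_{\theta\theta}\nabla\phi\cdot\nu\geq0,\qquad\phi_t+h_t\nabla\phi\cdot\nu\leq0 .
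\]
Using $h_t=h_{\theta\theta}$ we obtain \eqref{sub}. Hence $u>0$ on $S$ by Lemma \ref{lem.inclusion}, and we conclude by letting $\kappa\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate} (ii)]
Apply Lemma \ref{lem.star} to a face of circumradius $\rho$ and its outer normal. The point obtained is at distance $d_0e^{-\pi^2t/(4\rho^2)}$ from $C$. The limit then follows from part (i).
\end{proof}

\begin{remark}\label{rem.boundary}
Let $K$ be the union of the unit balls centered at $(\pm2,0,0)$, and let $\overline{\co(K)}\subset\Omega_0$. In the proof of Lemma \ref{lem.star} take $o=0$ and $z=\nu=(0,1,0)$. For each $t$, the point $(z,t)$ belongs to $S$ when $t_1\geq t$ and $\kappa$ is close to $1$. So $z\in\Omega_t$ for all $t$, although $z\notin\co(K)$.
\end{remark}

\begin{remark}\label{rem.endpoint}
Let $K\subset\RR^2$ be convex, with a horizontal top side of length $2\rho$ and no other segment in its boundary. Suppose that the horizontal chord at a small depth $s$ has length $2(\rho+\chi(s))$, where $\chi$ is a strictly concave modulus of continuity. Put $\mu=\pi^2/(4\rho^2)$. Lemma \ref{lem.star}, applied to the chord at depth $s=e^{-2\mu t}$, gives for large $t$ and some $c>0$
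\[
\delta(t)\geq d_0\exp\big(-\mu t+c\,t\,\chi(e^{-2\mu t})\big)-e^{-2\mu t}.
\]
Since $\chi$ may tend to zero as slowly as we wish, the bound $\delta(t)\leq e^{-\mu t+o(t)}$ does not hold for all obstacles with any fixed function in place of $o(t)$.
\end{remark}

\subsection{Arrival in finite time}

In both proofs below we fix $(x_0,\nu)$, place the origin at $x_0$, and write $r=r_{x_0,\nu}$. This function is nondecreasing and bounded by $d$.

\begin{proof}[Proof of Theorem \ref{thm.finite} (i)]
For $k\geq0$ let $q_k(y)=|y|^2+2^kd\,y\cdot\nu$ and $b_k=r(2^{-k})^2$. We have $q_k\leq b_k$ on $C$. Indeed, if $y\in C$ and $q_k(y)>0$, then $0\leq-y\cdot\nu\leq2^{-k}|y|$, so $q_k(y)\leq|y|^2\leq b_k$.

Let $t_0=d^2$ and $t_{k+1}=t_k+b_k$. We claim that $q_k\leq b_k$ on $V_t$ for $t\geq t_k$. For $k=0$ this follows from \eqref{balls}, since $q_0\leq2d^2$ on $\Omega_0$. If it holds for $k$, then $q_{k+1}\leq2q_k\leq2b_k$ on $V_{t_k}$, and \eqref{balls} gives it for $k+1$. Moreover,
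\[
t_k\leq d^2+\sum_{j\geq0}b_j\leq T:=2d^2+\frac{\mathcal I(C)}{\log2}.
\]
So for $t\geq T$ and $y\in V_t$ we have $y\cdot\nu\leq2^{-k}d$ for all $k$, that is, $y\cdot\nu\leq0$. The time $T$ does not depend on $(x_0,\nu)$, and $V_t$ is open. Hence $V_t\subset\co(J)$ for $t\geq T$.

Conversely, $\partial C$ contains no segment, since a segment would make $\mathcal I(C)$ infinite. So every boundary point is extreme and lies in $\overline J$. Lemma \ref{lem.cone} then gives $\co(J)\subset\Omega_t$ for large $t$. There are finitely many clusters, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.finite} (ii)]
We use the convex sets $A_t$ of Section \ref{sect.optimal}. The idea is to keep an arc above shorter and shorter chords.

\textsc{Step 1.} We claim that
\begin{equation}\label{onestep}
y\in C\setminus\{0\},\quad p\in\overline{A_t},\quad|p|=\frac{|y|}4\quad\Longrightarrow\quad\frac y2+\frac p8\in\overline{A_{t+|y|^2/60}} .
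\end{equation}
By approximation, it suffices to prove the following. If $x,x+y\in\co(K)$, $x+p\in A_t$ and $0<|p|\leq|y|/2$, then $x+y/2+p/8\in A_{t+\tau}$ for $\tau=|y|^2/58$.

Let $h(\theta,s)=\frac14e^{-4\pi^2(s-t)/|y|^2}\sin(\pi\theta)$ and
\[
S=\{(x+\theta y+\zeta p,s) : 0\leq\theta\leq1,\ 0\leq\zeta\leq h(\theta,s),\ t\leq s\leq t+\tau\}.
\]
Since $h\leq1-\theta$, all time slices of $S$ lie in the triangle with vertices $x$, $x+y$, $x+p$, which is contained in $A_t$. So $u>0$ on the part of $S$ where $s=t$ or $\zeta=0$. Since $|y+h_\theta p|\geq|y|/2$, condition \eqref{graph} holds, and $u>0$ on $S$. Finally $h(1/2,s)\geq1/8$ for $s\leq t+\tau$, because $4\pi^2/58<\log2$. This proves the claim.

\textsc{Step 2.} Put
\[
\sigma_k=64^{-k},\qquad r_k=\min\{r(\sigma_{k+1}),d_0\},\qquad t_k=\frac1{60}\sum_{j<k}r_j^2 .
\]
As long as $r_j>0$ for all $j<k$, we construct $p_k\neq0$ with
\[
p_k\in\overline{A_{t_k}},\qquad|p_k|\geq r_k/4,\qquad p_k\cdot\nu\geq\sigma_k|p_k| .
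\]
We start with $p_0=d_0\nu$. Given $p_k$, with $r_k>0$, the point $p=r_kp_k/(4|p_k|)$ belongs to $\overline{A_{t_k}}$ by convexity. By the definition of $r$ and the convexity of $C$, there is $y\in C$ with $|y|=r_k$ and $y\cdot\nu\geq-\sigma_{k+1}r_k$. By \eqref{onestep}, $p_{k+1}=y/2+p/8$ belongs to $\overline{A_{t_{k+1}}}$. It satisfies $r_{k+1}/4\leq r_k/4\leq|p_{k+1}|\leq r_k$ and
\[
p_{k+1}\cdot\nu\geq\Big(\frac{\sigma_k}{32}-\frac{\sigma_{k+1}}2\Big)r_k=\frac32\sigma_{k+1}r_k\geq\sigma_{k+1}|p_{k+1}| .
\]

\textsc{Step 3.} Since $p_k\notin C$, the set $A_{t_k}$ has a point outside $C$. This point lies in $\Omega_s$ for all $s\leq t_k$. If $\Omega_T=\co(K)$, it follows that $t_k<T$. The sequence $r_k$ is nonincreasing, so $\sum_kr_k^2\leq60T$ whether or not the construction stops. Using $r(\sigma_{k+1})\leq(d/d_0)r_k$, we conclude that
\[
\int_0^1r(\sigma)^2\,\frac{d\sigma}\sigma\leq(\log64)\sum_{k\geq0}r(\sigma_k)^2\leq(\log64)\,d^2\Big(1+\frac{60T}{d_0^2}\Big).
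\]
This bound does not depend on $(x_0,\nu)$, so $\mathcal I(C)<\infty$.
\end{proof}

\end{document}
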